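\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\Hir}{Hir}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{prblm}{Problem}

\title[Fibers of domains of discontinuity]{Fibers of domains of discontinuity for Anosov representations via explicit equations}
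\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

Let $S$ be a closed orientable surface of genus at least $2$, and let $\Gamma=\pi_1(S)$. A quasi-Fuchsian representation $\Gamma\to\PSL(2,\C)$ preserves a Jordan curve in $\CP^1$. It acts properly and cocompactly on the complement of this curve, and the quotient is a bundle over $S$ whose fiber is a pair of points.

In a Lie group $G$ of higher rank, the corresponding role is played by the Anosov representations of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW12}. These have cocompact domains of discontinuity in flag varieties of $G$, obtained by removing a thickened limit curve. Kapovich, Leeb and Porti \cite{KLP18} construct such a domain $\Omega$ for each balanced ideal in the Weyl group.

A representation is \emph{$\iota$--Fuchsian} if it is the composition of a Fuchsian representation $\Gamma\to\SL(2,\R)$ with a homomorphism $\iota:\SL(2,\R)\to G$. For these, Alessandrini, Maloni, Tholozan and Wienhard \cite{AMTW25} show that there is a smooth $\SL(2,\R)$--equivariant fiber bundle $p:\Omega\to\HH^2$ with compact fiber $M$. The quotient $\Gamma\backslash\Omega$ is then an $M$--bundle over $S$ with structure group $\SO(2)$. The map $p$ is not explicit, which leaves the following problem.

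\begin{prblm}
Identify the manifold $M$ together with its circle action.
\end{prblm}

Hart \cite{Har26} solved this problem for flag varieties of complex dimension $3$. This paper gives a short and elementary proof of his theorem. Below, $\rho_d$ is the irreducible representation of dimension $d$, and $\Hir(q;a,b)$ is the $q$--th Hirzebruch surface with the algebraic circle action of Definition \ref{def:hir}. We write $\SO(2)=\{k_\lambda:\lambda\in S^1\}$.

\begin{thma}[Hart]
Let $\rho$ be an $\iota$--Fuchsian representation into a complex classical group. Let $\Omega$ be a cocompact domain of discontinuity for $\rho$, given by a balanced ideal, in a flag variety $\F$ of complex dimension $3$. Then one of the following holds.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item $\F\cong\Flag(\C^3)$ and $M$ is diffeomorphic to $(S^2\times S^2)\#(S^2\times S^2)$.
\item $\F\cong\CP^3$ and $M$ is diffeomorphic to $S^2\times S^2$.
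\item $\F\cong\Lag(\C^4)$ and $M$ is diffeomorphic to $\CP^2\#\overline{\CP}{}^2$.
\end{enumerate}
More precisely, $(\F,\iota)$ appears in the table below, and $M$ is equivariantly diffeomorphic to the listed model, on which $k_\lambda$ acts as the element $g\in S^1$.
\[
\begin{array}{c|c|c|c}
\F&\iota&\text{model}&g\\ \hline
\Flag(\C^3)&\rho_3&\Hir(0;1,2)\#\Hir(0;1,2)&\lambda^2\\
&\rho_2\oplus\rho_1&\Hir(0;1,1)\#\Hir(0;1,1)&\lambda\\ \hline
\CP^3&\rho_4&\Hir(2;-1,2)&\lambda^2\\
&\rho_2\oplus\rho_2&\Hir(2;1,0)&\lambda^2\\ \hline
\Lag(\C^4)&\rho_4&\Hir(1;-1,3)&\lambda^2\\
&\rho_2\oplus\rho_1\oplus\rho_1&\Hir(1;1,0)&\lambda
\end{array}
\]
\end{thma}

Several cases had been studied before \cite{Har26}. Dumas and Sanders \cite{DS20} computed the homology of such domains. Alessandrini, Davalo and Li \cite{ADL24} found the fiber in $\CP^{2n-1}$ for $\rho_{2n}$ and for $\rho_2\oplus\cdots\oplus\rho_2$. The fiber in $\Lag(\C^4)$ for $\rho_4$ was identified up to homeomorphism in \cite{AMTW25}, using Freedman's theorem. Hart's proof first establishes a smooth version of Fintushel's classification of circle actions on simply-connected $4$--manifolds \cite{Fin77}, using the Poincar\'e conjecture. It then computes the classifying graph for each of the six fibers and for each model.

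The proof given here needs no classification of manifolds or of actions, and it computes no invariant of $M$. Regard $\HH^2$ as the unit disc, so that $M$ is the zero set of the complex-valued function $p$. Two straight-line homotopies carry $p$ to a single matrix entry, and Ehresmann's argument shows that the zero set does not change along the way. The resulting equation is the same for both choices of $\iota$. This leaves three equations, and we solve each by a formula.

Several ideas are borrowed. The intermediate zero set $f_1^{-1}(0)$ in Section \ref{sec:height} is the base of a pencil in the sense of Davalo \cite{Dav25}, who showed that such bases are the fibers of a nearest point projection. Davalo and Evans \cite{DE25} compute fibers in the Einstein universe by deforming a pencil to a simpler one, and one of our homotopies is a deformation of that kind. Lemma \ref{lem:height} is an instance of Kempf--Ness convexity \cite{KN79} together with a computation of Hilbert--Mumford weights. Our model in $\CP^3$ is essentially that of \cite{ADL24}. Our model in $\Flag(\C^3)$ is, after reordering the basis, the manifold of isospectral tridiagonal Hermitian matrices, which is classical in the study of the Toda lattice \cite{Tom84,BFR90,AB18}. What we add is the direct homotopy from an arbitrary $p$, and the equivariant parametrizations in $\Flag(\C^3)$ and $\Lag(\C^4)$. We assume no result from \cite{Har26} or from the papers cited in this paragraph.

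\medskip
\noindent\textbf{Outline of the paper.} Section \ref{sec:domains} recalls the definitions and derives the list of six cases. Section \ref{sec:circle} contains the deformation lemma and the definition of the models. Section \ref{sec:height} replaces $M$ by an explicit zero set $Z$ (Proposition \ref{prop:MZ}). Section \ref{sec:fibers} parametrizes $Z$:
\begin{itemize}
\item in $\Flag(\C^3)$, by Proposition \ref{prop:flag};
\item in $\CP^3$, by Proposition \ref{prop:proj};
\item in $\Lag(\C^4)$, by Proposition \ref{prop:lag}.
\end{itemize}

\section{Flag varieties and domains of discontinuity}\label{sec:domains}

\subsection{Anosov representations}
We identify $\HH^2$ with the unit disc in $\C$ and $\SL(2,\R)$ with $\SU(1,1)$. Put
\[
k_\lambda=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad
a_t=\exp\begin{bmatrix}0&t\\t&0\end{bmatrix},\qquad
H=d\iota\begin{bmatrix}0&1\\1&0\end{bmatrix}.
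\]
On the disc, $k_\lambda$ is the rotation $z\mapsto\lambda^2z$ and $a_t$ is the flow of $\dot z=1-z^2$. In particular $a_t\cdot0=\tanh t$. On flag varieties of $G$ these elements act through $\iota$, so that $a_t$ acts as $e^{tH}$.

Let $G$ be one of $\SL(n,\C)$, $\SO(n,\C)$, $\Sp(2n,\C)$. Choose its Cartan decomposition so that $\iota(\SO(2))$ lies in the maximal compact subgroup and $-H$ lies in the closed positive Weyl chamber. Let $B$ be the corresponding Borel subgroup, $W$ the Weyl group with longest element $w_0$, and $\mu$ the Cartan projection. A set $\theta$ of simple roots determines a parabolic subgroup $P_\theta\supseteq B$ with Weyl group $W_\theta$; larger sets give smaller subgroups.

Let $\theta$ be invariant under $-w_0$. The representation $\rho$ is \emph{$\theta$--Anosov} if, for each $\alpha\in\theta$, the quantity $\alpha(\mu(\rho(\gamma)))$ grows at least linearly in the word length of $\gamma$. Its \emph{limit curve} is the unique continuous $\Gamma$--equivariant map $\xi:\partial\HH^2\to G/P_\theta$ taking attracting fixed points to attracting fixed points.

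Let $\F=G/P_\eta$. A \emph{balanced ideal} is a subset $I\subseteq W_\theta\backslash W/W_\eta$ which is downward closed in the Bruhat order and has complement $w_0I$. Let $\Phi\subseteq\F$ be the union of the $P_\theta$--orbits indexed by $I$. Thus $\Phi$ is closed, is $P_\theta$--invariant, and consists of exactly half of the Schubert cells of $\F$. The \emph{thickening} of a point $gP_\theta$ is $g\Phi$. The domain $\Omega$ is the complement in $\F$ of the thickenings of all points of the limit curve.

Throughout, $p:\Omega\to\HH^2$ is any smooth $\SL(2,\R)$--equivariant fiber bundle with compact fiber, and $M=p^{-1}(0)$. The existence of $p$, which the statement of Theorem A presupposes, is the theorem of \cite{AMTW25} quoted in the introduction.

\subsection{Flag varieties of dimension three}
We first list the possibilities for $\F$. The flag varieties of $\SO(4,\C)$ have dimension at most $2$, so we may assume that $G$ is simple. The dimension of $G/P_\eta$ is the number of positive roots involving a simple root of $\eta$. This is at least the rank of $G$, because the sum of the simple roots along any path in the Dynkin diagram is a root. In rank at most $3$, the dimensions are
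\[
A_1:1,\quad A_2:2,2,3,\quad B_2=C_2:3,3,4,\quad A_3=D_3:3,3,4,5,5,5,6,
\]
and at least $5$ for $B_3$ and $C_3$.

Since $\SL(2,\C)$ is simply-connected, $\iota$ lifts to the universal cover of $G$, and passing to this cover does not change $\Omega$. The two $3$--dimensional flag varieties of $\SL(4,\C)$ are exchanged by an automorphism. So we may assume that $(G,\F)$ is one of
\[
(\SL(3,\C),\Flag(\C^3)),\quad(\SL(4,\C)\text{ or }\Sp(4,\C),\ \CP^3),\quad(\Sp(4,\C),\Lag(\C^4)).
\]
Then $B$ is the stabilizer of a flag $V^j=\langle v_1,\dots,v_j\rangle$, where $v_1,\dots,v_n$ is an eigenbasis of $H$ with eigenvalues $c_1\le\dots\le c_n$. The simple roots satisfy $\alpha_j(-H)=c_{j+1}-c_j$.

\begin{prop}\label{prop:cases}
We have $\F\setminus\Omega=\SO(2)\cdot\Phi$. The set $\Phi$ is given by the following table, and the listed inequalities hold.
\[
\begin{array}{c|c|c}
\F&\Phi&\text{eigenvalues of }H\\ \hline
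\Flag(\C^3)&\{(F^1,F^2):F^1=V^1\text{ or }F^2=V^2\}&c_1<c_2<c_3\\
\CP^3&\{\ell:\ell\subseteq V^2\}&c_2<c_3\\
\Lag(\C^4)&\{L:V^1\subseteq L\}&c_1<c_2
\end{array}
\]
Moreover, $(\F,\iota)$ is one of the six pairs in Theorem A.
\end{prop}

\begin{proof}
In $\CP^3$ and $\Lag(\C^4)$ there are four Schubert cells, each in the closure of the next. In $\Flag(\C^3)$ there are six, of dimensions $0,1,1,2,2,3$, and a cell of dimension at least $2$ has at least four cells in its closure. In all cases, $\Phi$ must therefore be the union of the cells of dimension at most $1$. This is the set in the table.

The Cartan projection of every element of $\iota(\SL(2,\R))$ is a non-negative multiple of $-H$. So the Anosov condition gives $\alpha(-H)>0$ for all $\alpha\in\theta$. Since $P_\theta$ preserves $\Phi$, it preserves each $V^j$ named in the description of $\Phi$. For these $j$ we get $\alpha_j\in\theta$, and hence $c_j<c_{j+1}$.

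A summand $\rho_d$ of $\iota$ contributes the eigenvalues $d-1,d-3,\dots,1-d$ to $H$. Among the partitions of $3$ and $4$, the inequalities allow only the six listed pairs and $(\Lag(\C^4),\rho_3\oplus\rho_1)$. The last is excluded because $\rho_3\oplus\rho_1$ preserves no symplectic form.

Finally, since $\alpha(-H)>0$ for $\alpha\in\theta$, the base point $o\in G/P_\theta$ is the attracting fixed point of $a_{-t}$ for $t>0$. The attracting fixed point of $a_{-t}$ in $\partial\HH^2$ is $-1$, and $\iota$ maps the stabilizer of $-1$ into $B$. So $g\cdot(-1)\mapsto\iota(g)o$ is a well-defined equivariant map which respects attracting fixed points, and it must be $\xi$. The limit curve therefore has image $\SO(2)\cdot o$, and its thickening is $\SO(2)\cdot\Phi$.
\end{proof}

We now fix coordinates. In the usual normalized weight basis $e_1,\dots,e_n$ for $\SO(2)$,
\[
\iota(k_\lambda)=\diag(\lambda^{d_1},\dots,\lambda^{d_n}),\qquad H=N+N^*,
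\]
where the only non-zero entries of $N$ lie on the subdiagonal $(N_{21},N_{32},\dots)$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
\F&\iota&(d_1,\dots,d_n)&\text{subdiagonal of }N\\ \hline
\Flag(\C^3)&\rho_3&(2,0,-2)&(\sqrt2,\sqrt2)\\
&\rho_2\oplus\rho_1&(1,-1,0)&(1,0)\\ \hline
\CP^3&\rho_4&(3,1,-1,-3)&(\sqrt3,2,\sqrt3)\\
&\rho_2\oplus\rho_2&(1,-1,1,-1)&(1,0,1)\\ \hline
\Lag(\C^4)&\rho_4&(3,1,-1,-3)&(\sqrt3,2,\sqrt3)\\
&\rho_2\oplus\rho_1\oplus\rho_1&(0,1,-1,0)&(0,1,0)
\end{array}
\end{equation}
In the last two rows we may take the symplectic form to be $e_1^*\wedge e_4^*-e_2^*\wedge e_3^*$. Indeed, this form is invariant in both rows. Any other invariant symplectic form differs from it by one scalar for $\rho_4$, and by one scalar on each of $\langle e_1,e_4\rangle$ and $\langle e_2,e_3\rangle$ in the reducible case. Rescaling the basis removes these scalars without changing the matrices. We give $\C^n$ the Hermitian product for which $e_1,\dots,e_n$ is orthonormal.

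\section{Circle actions}\label{sec:circle}

\subsection{Deforming zero sets}
The following form of Ehresmann's lemma will be used twice.

\begin{lem}\label{lem:ehresmann}
Let $\SO(2)$ act smoothly on a manifold $X$, and let $F:[0,1]\times X\to\C$ be a smooth map with $F_s(k_\lambda x)=\lambda^2F_s(x)$. Suppose that $F^{-1}(0)$ is compact and that, for each $s$, the function $\re F_s$ has no critical point on $F_s^{-1}(0)$. Then $F_0^{-1}(0)$ and $F_1^{-1}(0)$ are equivariantly diffeomorphic submanifolds of $X$.
\end{lem}

\begin{proof}
Let $F_s(x)=0$. The hypothesis at the point $k_\lambda x$ says that $\re(\lambda^2\,d_xF_s)\neq0$. This holds for all $\lambda$, so the image of $d_xF_s$ lies in no real line, and $d_xF_s$ is onto. Hence $F^{-1}(0)$ is a compact manifold with boundary over $s=0,1$, on which $s$ is an invariant function without critical points. For an invariant metric, the flow of $\nabla s/|\nabla s|^2$ carries the level $s=0$ equivariantly onto the level $s=1$.
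\end{proof}

\subsection{Actions on Hirzebruch surfaces}

\begin{defn}\label{def:hir}
For $q\geq0$, the Hirzebruch surface $\Hir(q)$ is the quotient of $(\C^2\setminus\{0\})\times\CP^1$ by the relation
\[
(u,[\alpha:\beta])\sim(cu,[c^q\alpha:\beta]),\qquad c\in\C^\times.
\]
For integers $a,b$, we write $\Hir(q;a,b)$ for this surface with the algebraic action
\[
g\cdot\big((u_1,u_2),[\alpha:\beta]\big)=\big((u_1,g^bu_2),[\alpha:g^a\beta]\big),\qquad g\in S^1.
\]
\end{defn}

This matches the notation of \cite{Har26}, whose projective coordinates are $\alpha u_1$, $\alpha u_2$ and $\beta u_1^{q+1-j}u_2^j$ for $0\le j\le q+1$. We will always normalize $|u|=1$, so that $|c|=1$. Classically, $\Hir(q)$ is diffeomorphic to $S^2\times S^2$ for even $q$, and to $\CP^2\#\overline{\CP}{}^2$ for odd $q$ \cite{Hir51}.

Connected sums of actions are formed by removing invariant balls around fixed points and gluing the boundary spheres by an equivariant linear isometry. In particular, if $\overline Q$ denotes $Q$ with the opposite orientation, then $Q\#\overline Q$ is the double of the complement of such a ball in $Q$.

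\section{Height functions on flag varieties}\label{sec:height}

Fix a row of \eqref{eq:table}, with its matrix $N$. Let $N_0$ be the matrix in the \emph{reducible} row for the same $\F$. For $x\in\F$, let $\Pi_x$ be the sum of the orthogonal projections onto the subspaces that make up $x$. There are two such subspaces for $\Flag(\C^3)$ and one otherwise. For $s\in[0,1]$, put
\begin{align*}
N_s&=(1-s)N_0+sN,& f_s(x)&=\tr(N_s\Pi_x),\\
H_s&=N_s+N_s^*,& h_s(x)&=\tr(H_s\Pi_x)=2\re f_s(x).
\end{align*}
Note that $H_1=H$. The flow $e^{tH_s}$ preserves $\F$, because in the Lagrangian case $H_0$ and $H_1$ preserve the same symplectic form. Whenever the $(j+1,j)$ entry of $N_s$ is non-zero we have $d_j-d_{j+1}=2$. Hence $\iota(k_\lambda)^{-1}N_s\,\iota(k_\lambda)=\lambda^2N_s$, and so
\[
f_s(k_\lambda x)=\lambda^2f_s(x).
\]

Let $U\subseteq\C^n$ be a $j$--dimensional subspace with Pl\"ucker vector $\zeta\in\Lambda^j\C^n$, and let a matrix $Y$ act on $\Lambda^j\C^n$ as a derivation. Computing in an orthonormal basis of $U$ gives
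\begin{equation}\label{eq:plucker}
\tr(Y\Pi_U)=\langle Y\zeta,\zeta\rangle/|\zeta|^2.
\end{equation}

\begin{lem}\label{lem:height}
Let $s\in[0,1]$ and $x\in\F$.
\begin{enumerate}[label=\normalfont{(\roman*)}]
\item If $H_s$ preserves $x$, then $h_s(x)\neq0$.
\item Otherwise, $t\mapsto h_s(e^{tH_s}x)$ has positive derivative.
\item The limit $m(x)=\lim_{t\to+\infty}h_1(a_tx)$ is negative for $x\in\Phi$ and positive for $x\notin\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The subdiagonal of $N_s$ has the form $(b_1,b_2)$ or $(b_1,b_2,b_1)$. Here $b_1>0$ for $\Flag(\C^3)$ and $\CP^3$, while $b_2>0$ for $\Lag(\C^4)$. The number $h_s(x)$ is the sum of the traces of $H_s$ on the subspaces of $x$.

For $\Flag(\C^3)$, the eigenvalues $0,\pm\sqrt{b_1^2+b_2^2}$ of $H_s$ are distinct. As $\tr H_s=0$, the number $h_s(F^1,F^2)$ is the eigenvalue on $F^1$ minus the eigenvalue on $\C^3/F^2$. So it is non-zero.

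For $n=4$, the characteristic polynomial of $H_s$ is $(X^2-b_1^2)^2-b_2^2X^2$. Its roots are $\pm\sigma_1,\pm\sigma_2$, where $\sigma_1,\sigma_2\ge0$ satisfy $\sigma_1\sigma_2=b_1^2$ and $\sigma_1-\sigma_2=b_2$. For $\CP^3$, the number $h_s(x)$ is one of these roots, and it is non-zero since $b_1>0$. For an invariant Lagrangian $L$ we have $\C^4/L\cong L^*$, so $h_s(L)=\pm\sigma_1\pm\sigma_2$. This is non-zero since $b_2>0$.

(ii) Decompose the Pl\"ucker vector of a subspace $U$ of $x$ as $\zeta=\sum_c\zeta_c$, where $H_s\zeta_c=c\,\zeta_c$. By \eqref{eq:plucker}, the contribution of $U$ to $h_s(e^{tH_s}x)$ is the weighted mean
\[
\frac{\sum_c c\,e^{2ct}|\zeta_c|^2}{\sum_c e^{2ct}|\zeta_c|^2}.
\]
Its derivative is twice the variance of $c$ for the same weights. This is positive unless $\zeta$ is an eigenvector, that is, unless $H_s$ preserves $U$.

(iii) Take $s=1$. The mean above tends to $c(U)=\max\{c:\zeta_c\ne0\}$, and $a_tU$ tends to the $H$--invariant subspace with Pl\"ucker vector $\zeta_{c(U)}$. Thus $m(x)=\sum_Uc(U)$, and $m(x)\neq0$ by (i). It remains to check that $m\le0$ on $\Phi$ and $m\geq0$ off $\Phi$. We use Proposition \ref{prop:cases} and the symmetry $c_{n+1-j}=-c_j$.
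\begin{itemize}
\item In $\Flag(\C^3)$, the eigenvalues of $H$ on both $\C^3$ and $\Lambda^2\C^3$ are $-c_3,0,c_3$. So $c(F^j)=-c_3$ if $F^j=V^j$, and $c(F^j)\in\{0,c_3\}$ otherwise.
\item In $\CP^3$, we have $c_2<0<c_3$. So $c(\ell)<0$ exactly when $\ell\subseteq V^2$.
\item In $\Lag(\C^4)$, we have $V^1\subseteq L$ exactly when $\zeta$ is a combination of the vectors $v_1\wedge v_j$. These have eigenvalues at most $c_1+c_4=0$. The remaining $v_i\wedge v_j$ have eigenvalues at least $c_2+c_3=0$.\qedhere
\end{itemize}
\end{proof}

\begin{prop}\label{prop:MZ}
The set $Z=\{x\in\F:\tr(N_0\Pi_x)=0\}$ is a submanifold of $\F$, and it is $\SO(2)$--equivariantly diffeomorphic to $M$.
\end{prop}

\begin{proof}
\textbf{Step 1 -- From $f_0$ to $f_1$.} If $f_s(x)=0$, then $h_s(x)=0$. By Lemma \ref{lem:height}(i) and (ii), $x$ is then not a critical point of $h_s$. Since $\F$ is compact, Lemma \ref{lem:ehresmann} shows that $Z=f_0^{-1}(0)$ is a submanifold equivariantly diffeomorphic to $f_1^{-1}(0)$.

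\smallskip
\noindent\textbf{Step 2 -- From $f_1$ to $p$.} By Lemma \ref{lem:height}, $h_1$ is non-decreasing along the flow $a_t$, and $h_1\le m<0$ on $\Phi$. So $f_1$ has no zero in $\SO(2)\cdot\Phi$, which means that $f_1^{-1}(0)\subseteq\Omega$. It now suffices to verify the hypotheses of Lemma \ref{lem:ehresmann} for
\[
F_s=(1-s)\,p+s\,f_1:\Omega\to\C.
\]
Both $p$ and $f_1$ are multiplied by $\lambda^2$ under $k_\lambda$. Along the flow $a_t$, the derivative of $\re p$ is $\re(1-p^2)>0$. In particular, the flow has no fixed point in $\Omega$, so the derivative of $\re f_1$ is also positive by Lemma \ref{lem:height}(ii). Hence $\re F_s$ has no critical point.

It remains to prove compactness. The open sets $\{x\in M:h_1(a_tx)>0\}$ increase with $t$, and they cover $M$ by Lemma \ref{lem:height}(iii). As $M$ is compact, there is $T>0$ such that they equal $M$ for all $t\ge T$. By the equivariance of $p$, every point of $\Omega$ has the form $k_\lambda a_tx$ with $x\in M$ and $t\ge0$. For $t\ge T$,
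\[
\re\big(\lambda^{-2}F_s(k_\lambda a_tx)\big)=(1-s)\tanh t+\tfrac{s}{2}\,h_1(a_tx)>0.
\]
So $F^{-1}(0)$ is a closed subset of the compact set $[0,1]\times\big(\SO(2)\,a_{[0,T]}\,M\big)$.
\end{proof}

\section{Topology of the fibers}\label{sec:fibers}

The manifold $Z$ depends only on $\F$. The choice of $\iota$ enters through the weights $d_j$ in \eqref{eq:table}, so one parametrization of $Z$ handles both the irreducible and the reducible case.

\subsection{For $\Omega\subseteq\Flag(\C^3)$}

\begin{prop}\label{prop:flag}
For $\iota=\rho_3$ and $g=\lambda^2$, the manifold $Z$ is equivariantly diffeomorphic to $\Hir(0;1,2)\#\Hir(0;1,2)$. For $\iota=\rho_2\oplus\rho_1$ and $g=\lambda$, it is equivariantly diffeomorphic to $\Hir(0;1,1)\#\Hir(0;1,1)$.
\end{prop}

\begin{proof}
\textbf{Step 1 -- The equation.} The map $x\mapsto A=\Pi_x-\id$ identifies $\Flag(\C^3)$ with the Hermitian matrices having eigenvalues $1,0,-1$, and $Z$ is given by $A_{12}=0$. Write a traceless Hermitian matrix with $A_{12}=0$ as
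\[
A=\begin{bmatrix}r_1&0&z_1\\0&-r_2&z_2\\ \bar z_1&\bar z_2&r_2-r_1\end{bmatrix},
\qquad y_j=(r_j,z_j)\in\R\times\C,\qquad y=(y_1,y_2)\in\R^6.
\]
The element $k_\lambda$ fixes $r_j$ and multiplies $z_j$ by $\lambda^{d_j-d_3}$. If $A\neq0$, then a positive multiple of $A$ has eigenvalues $1,0,-1$ exactly when
\[
\det A=r_2|y_1|^2-r_1|y_2|^2=0.
\]
We rescale so that $|y_1|^2+|y_2|^2=1$ and put $\tau=r_1+r_2$. This identifies $Z$ with
\[
\{y\in S^5: r_1=\tau|y_1|^2,\ r_2=\tau|y_2|^2\}.
\]
The equivariant involution $\epsilon:(r_j,z_j)\mapsto(-r_j,z_j)$ of $Z$ exchanges the halves $\{\tau>0\}$ and $\{\tau<0\}$. They are separated by $\{\tau=0\}$, which is the $3$--sphere $r_1=r_2=0$.

\smallskip
\noindent\textbf{Step 2 -- The halves.} Let
\[
Q=\{y\in\R^6:r_1=|y_1|^2,\ r_2=|y_2|^2\},
\]
a product of two round $2$--spheres through the origin. The map $y\mapsto y/|y|$ is an equivariant diffeomorphism from $Q\setminus\{0\}$ onto $\{\tau>0\}\subseteq Z$, with inverse $y\mapsto\tau y$.

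\smallskip
\noindent\textbf{Step 3 -- The neck.} Inverse stereographic projection in each factor gives an equivariant chart $\chi:\C^2\to Q$ centered at $0$, with components $(|w_j|^2,w_j)/(1+|w_j|^2)$. For $(t,u)\in\R\times S^3$, let $\nu(t,u)\in Z$ be the unit vector in the direction of
\[
\frac{\chi(tu)}{t}=\left(\frac{(t|u_1|^2,\,u_1)}{1+t^2|u_1|^2},\ \frac{(t|u_2|^2,\,u_2)}{1+t^2|u_2|^2}\right).
\]
The right side is smooth and non-zero also at $t=0$. For $t>0$, the point $\nu(t,u)$ corresponds to $\chi(tu)$ under Step 2, and $\nu(-t,u)=\epsilon(\nu(t,u))$. Moreover, $\nu$ maps $\{0\}\times S^3$ diffeomorphically onto $\{\tau=0\}$, and $\partial_t(\tau\circ\nu)=1$ there. So $\nu$ is an equivariant open embedding.

Thus $Z$ consists of two copies of $Q\setminus\chi(\{|w|<1\})$, exchanged by $\epsilon$, joined along their radial collars by the cylinder $\nu([-1,1]\times S^3)$. That is, $Z\cong Q\#\overline Q$ equivariantly. The reflection $r_1\mapsto1-r_1$ of $Q$ is equivariant and reverses orientation, so we may replace $\overline Q$ by $Q$.

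Finally, $\chi$ extends to an identification $\CP^1\times\CP^1\cong Q$, in which $k_\lambda$ multiplies $w_j$ by $\lambda^{d_j-d_3}$. For $\rho_3$ the multipliers are $(g^2,g)$ with $g=\lambda^2$, which gives $\Hir(0;1,2)$. For $\rho_2\oplus\rho_1$ they are $(g,g^{-1})$ with $g=\lambda$. Replacing $w_2$ by $\bar w_2$ gives $\Hir(0;1,1)$.
\end{proof}

\subsection{For $\Omega\subseteq\CP^3$}

\begin{prop}\label{prop:proj}
With $g=\lambda^2$, the manifold $Z$ is equivariantly diffeomorphic to $\Hir(2;-1,2)$ for $\iota=\rho_4$, and to $\Hir(2;1,0)$ for $\iota=\rho_2\oplus\rho_2$.
\end{prop}

\begin{proof}
By \eqref{eq:plucker}, the equation of $Z$ is
\begin{equation}\label{eq:orth}
z_1\bar z_2+z_3\bar z_4=0.
\end{equation}
It says that the vectors $(z_3,z_1)$ and $(z_4,z_2)$ of $\C^2$ are orthogonal. So its non-zero solutions are
\begin{equation}\label{eq:param}
(z_3,z_1)=\beta\,(u_1,u_2),\qquad(z_4,z_2)=\alpha\,(-\bar u_2,\bar u_1),
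\end{equation}
with $|u|=1$ and $(\alpha,\beta)\neq0$. The line $\C u$ is the span of $(z_3,z_1)$ where this vector is non-zero, and the orthogonal complement of $(z_4,z_2)$ where that one is non-zero. Hence $\C u$ is a smooth function of $[z]\in Z$. Once $u$ is chosen, $\alpha$ and $\beta$ are recovered as inner products. Replacing $u$ by $cu$ replaces $(\alpha,\beta)$ by $(c\alpha,c^{-1}\beta)$, and therefore $[\alpha:\beta]$ by $[c^2\alpha:\beta]$. So \eqref{eq:param} defines a diffeomorphism $\Hir(2)\to Z$.

The action of $g$ on $\Hir(2;a,b)$ multiplies $(z_1,z_2,z_3,z_4)$ by $(g^{a+b},1,g^a,g^{-b})$. Put $g=\lambda^2$. Up to a common factor, these multipliers are $(\lambda^3,\lambda,\lambda^{-1},\lambda^{-3})$ for $(a,b)=(-1,2)$, and $(\lambda,\lambda^{-1},\lambda,\lambda^{-1})$ for $(a,b)=(1,0)$. These are the two actions in \eqref{eq:table}.
\end{proof}

\subsection{For $\Omega\subseteq\Lag(\C^4)$}
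Here $Z$ is a branched double cover of the previous manifold.

\begin{prop}\label{prop:lag}
For $\iota=\rho_4$ and $g=\lambda^2$, the manifold $Z$ is equivariantly diffeomorphic to $\Hir(1;-1,3)$. For $\iota=\rho_2\oplus\rho_1\oplus\rho_1$ and $g=\lambda$, it is equivariantly diffeomorphic to $\Hir(1;1,0)$.
\end{prop}

\begin{proof}
Write $e_{ij}=e_i\wedge e_j$. The Pl\"ucker vectors of Lagrangian planes are the non-zero vectors
\[
z_1e_{12}+z_2e_{13}+z_3e_{24}+z_4e_{34}+w(e_{14}+e_{23})\qquad\text{with}\qquad w^2=z_2z_3-z_1z_4.
\]
In particular $z\ne0$. The matrix $N_0$ sends $e_{12}\mapsto e_{13}$ and $e_{24}\mapsto e_{34}$, and it kills the other $e_{ij}$. By \eqref{eq:plucker}, the equation of $Z$ is again \eqref{eq:orth}.

Solve it by \eqref{eq:param}, writing $\alpha',\beta'$ for the coefficients. Then $z_2z_3-z_1z_4=\alpha'\beta'$, so the Pl\"ucker relation becomes $w^2=\alpha'\beta'$. This smooth conic is identified with $\CP^1$ by
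\[
[\alpha':\beta':w]=[\alpha^2:\beta^2:\alpha\beta].
\]
Replacing $u$ by $cu$ turns $[\alpha':\beta':w]$ into $[c^2\alpha':\beta':cw]$, and so turns $[\alpha:\beta]$ into $[c\alpha:\beta]$. We obtain a diffeomorphism $\Hir(1)\to Z$, namely
\[
[z_1:z_2:z_3:z_4:w]=[\beta^2u_2:\alpha^2\bar u_1:\beta^2u_1:-\alpha^2\bar u_2:\alpha\beta].
\]

Up to the common factor $g^a$, the action of $g$ on $\Hir(1;a,b)$ has weights
\[
(a+b,\,-a,\,a,\,-a-b,\,0)
\]
on these coordinates. By \eqref{eq:table}, the weights of $k_\lambda$ for $\rho_4$ are $(4,2,-2,-4,0)$, which is the case $(a,b)=(-1,3)$, $g=\lambda^2$. For the reducible representation they are $(1,-1,1,-1,0)$, which is the case $(a,b)=(1,0)$, $g=\lambda$.
\end{proof}

\subsection{Summary}

\begin{proof}[Proof of Theorem A]
By Proposition \ref{prop:cases}, the pair $(\F,\iota)$ is one of the six listed. By Proposition \ref{prop:MZ}, $M$ is equivariantly diffeomorphic to $Z$. Propositions \ref{prop:flag}, \ref{prop:proj} and \ref{prop:lag} identify $Z$ equivariantly with the model in the table. Statements (i)--(iii) follow because $\Hir(0)$ and $\Hir(2)$ are diffeomorphic to $S^2\times S^2$, and $\Hir(1)$ is diffeomorphic to $\CP^2\#\overline{\CP}{}^2$.
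\end{proof}

\begin{rem}
Hart asks whether the irreducible and reducible representations give diffeomorphic quotients $\Gamma\backslash\Omega$. Proposition \ref{prop:MZ} shows that they do for $\CP^3$ (compare \cite{ADL24}) and for $\Lag(\C^4)$. The quotient is the $Z$--bundle associated to the circle bundle $\Gamma\backslash\SL(2,\R)\to S$. It is therefore obtained by clutching along the boundary of a disc in $S$ with a fixed power of the loop $\lambda\mapsto\iota(k_\lambda)$. The loops for the two choices of $\iota$ differ by $\diag(\lambda^2,\lambda^2,\lambda^{-2},\lambda^{-2})$ for $\CP^3$, and by $\diag(\lambda^3,1,1,\lambda^{-3})$ for $\Lag(\C^4)$. Each of these lies in the group $\SU(2)$ that mixes the two isomorphic summands of the reducible representation. This group commutes with $N_0$, so it preserves $Z$. As it is simply-connected, the two clutching loops are homotopic and the bundles are isomorphic.
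\end{rem}

\end{document}
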